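\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Polynomial Growth of the Area Ratio in Great Circle Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1987 L.~Fejes T\'oth conjectured that if $n$ great circles in general position divide the sphere into cells, then the ratio of the largest to the smallest cell area must tend to infinity with $n$. It is shown that this ratio is at least $n^c$ for an absolute constant $c>0$ and all large $n$, which is the correct rate up to the value of the exponent. General position may be relaxed by allowing up to $n^c$ circles through a point. The best lower bound in the literature is the constant $13$.
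\end{abstract}

\section{Introduction}

A family of $n$ great circles, no three of which have a common point, divides the unit sphere into $n^2-n+2$ convex cells. Such a tessellation is called \textit{simple}. Three mutually orthogonal circles give eight congruent cells, and one may ask how evenly the area can be shared out when $n$ is large. Call the quotient of the largest and the smallest cell area the \textit{area ratio}, and let $\varrho(n)$ be its infimum over all simple tessellations by $n$ circles. L.~Fejes T\'oth \cite{FT} conjectured that $\varrho(n)\to\infty$.

By comparing the total perimeter of the cells with isoperimetric inequalities for polygons, he showed that $\varrho(n)>7.43$ for large $n$. Bhowmick \cite{Bh} recently refined this comparison by taking the angles of the cells into account. He obtained $\varrho(n)>13$ for large $n$ and lists the conjecture as open. Related planar questions are treated in \cite{Ism} and \cite[Sec.~11.2]{BMP}. One difficulty is that there is no obstruction near a typical point of the sphere, where two families of nearly parallel circles may form an almost regular grid.

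Our aim is to prove the conjecture in the strong form
$$\varrho(n)\geq n^c\qquad\text{for all large }n,$$
with an absolute constant $c>0$. An elementary example gives a polynomial upper bound, so that $\log\varrho(n)$ is of exact order $\log n$. The lower bound remains true if up to $n^c$ circles may pass through a point, see Theorem \ref{thmMain}. The proof is indirect and yields no numerical value for $c$.

We examine the tessellation near the vertex with the smallest angle. If all cells have nearly the same area, the poles of the circles passing near this vertex turn out to lie on a curve whose tangent is H\"older continuous with exponent $1/2$, and no smoother. The poles leave gaps on this curve, and as a result most crossings of two circles have a third circle close by. The triangles so formed cannot be small, which forces the circles to be locally periodic with matching periods. The matching condition makes the tangent a rational function of the position, and this contradicts its roughness.

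Several of these steps have precedents. Close pairs of points, and the nearly empty regions they create, go back to Roth's work \cite{Roth} on the Heilbronn triangle problem, see also \cite{CPZ}. Extracting one frequency per short interval from a trilinear form, and then studying the equation between the frequencies, is the approach of Christ \cite{Chr} to smooth three-webs. The equation we meet is the chord construction on a cubic curve, which also underlies the theorem of Graf and Sauer \cite{GS}. Ultraproducts have been used to pass from counting to algebraic geometry in \cite{BB}, among other places. No result of these papers is needed in our proofs.

Section \ref{secDual} reduces the problem to a planar one and provides two counting estimates. The curve of poles is studied in Section \ref{secTangent}, and the periods are found in Section \ref{secTriples}. Section \ref{secRatio} contains the algebraic part of the argument and the main theorem.

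\section{Great Circle Tessellations and Dual Point Sets}\label{secDual}

This section sets up the framework used in the rest of the paper. In Subsection \ref{subsecModel} we pass to a normalized arrangement of lines, for which two estimates are proved in Subsection \ref{subsecCount}. Subsection \ref{subsecConv} fixes the asymptotic notation.

\subsection{The Planar Model}\label{subsecModel}

With a point $P=(x_P,y_P)$ we associate the line $\ell_P=\{(s,t):t=y_P-x_Ps\}$. If $x_P\neq x_Q$, the lines $\ell_P$ and $\ell_Q$ meet where $s$ equals the slope
$$s(P,Q):=\frac{y_Q-y_P}{x_Q-x_P}.$$
The map $(x,y)\mapsto(x-x_0,\,y-y_0-p(x-x_0))$ corresponds to the area preserving map $(s,t)\mapsto(s-p,\,t-y_0+x_0s)$. We refer to the use of such a map as \textit{normalizing}.

A finite set $E\subset\R^2$ is an \textit{$(N,K)$-system} if it has the following properties, where the cells are those of the arrangement $\{\ell_P:P\in E\}$.
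\begin{itemize}
\item[(A1)] Every bounded cell has area at least $1$.
\item[(A2)] Every cell meets $[-N,N]^2$ in a set of area at most $K$.
\item[(A3)] At most $K$ of the lines pass through any point.
\item[(A4)] The abscissae of any two points of $E\cap[-N,N]^2$ differ by at least $1$.
\item[(A5)] $E$ contains $(0,0)$ and a point $(u_0,0)$ with $1\leq u_0\leq K$.
\end{itemize}

\begin{proposition}\label{propModel}
There are absolute constants $c_0,C_0>0$ such that the following holds for large $n$. If $n$ distinct great circles have area ratio at most $K\leq n/2$ and at most $K$ of them pass through any point, then there is a $(c_0\sqrt n,C_0K)$-system.
\end{proposition}

\paragraph{Proof:} Let $a$ be the smallest cell area and $\delta$ the smallest angle between two of the circles. The poles of the circles are $\delta$-separated, so $\delta=O(n^{-1/2})$. Two circles with angle $\delta$ bound a lune of area $2\delta$. At least $n/2$ circles cross this lune from side to side, whence $\delta/a\geq n/4$.

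Choose linear coordinates $(s,t,w)$ in $\R^3$, arbitrarily close to orthonormal ones, such that the corners of the lune lie on the $w$-axis, one of its sides lies in the plane $t=0$, and no circle meets the $t$-axis. Each circle then spans a plane $t=yw-xs$, and we let $E$ be the set of the resulting points $(x,y)$. The sides of the lune give $(0,0)$ and $(x',0)$ with $x'=O(\delta)$, and we may assume $x'>0$. Central projection to the plane $w=1$ maps the circles to the lines $\ell_P$, $P\in E$. Its Jacobian is bounded below everywhere and bounded above over $[-1,1]^2$.

Put $\delta'=c_1\delta$ and $a'=c_1a$ with a small absolute constant $c_1$. Then bounded cells have area at least $a'$, and every cell meets $[-1,1]^2$ in area $O(Ka')$. Moreover, the points of $E\cap[-1,1]^2$ are $2\delta'$-separated, so those with $|y|\leq\delta'/2$ have $\delta'$-separated abscissae. Now measure $x,y,s,t$ in the units $\delta'$, $\sqrt{\delta'a'}$, $\sqrt{a'/\delta'}$, $\sqrt{\delta'a'}$. This preserves the equations of the lines and divides areas by $a'$. Properties (A1)--(A5) follow, with $C_0K$ in place of $K$, for every $N\leq\min\{1/\delta',\frac12\sqrt{\delta'/a'}\}$.\hfill$\Box$

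\subsection{Two Counting Estimates}\label{subsecCount}

Since $m$ lines cut a convex set into at most $(m+1)^2$ pieces, (A2) implies that
\begin{equation}\label{FILL}
\text{a convex subset of $[-N,N]^2$ of area $a$ meets at least $\sqrt{a/K}-1$ lines.}
\end{equation}
The first part of the next proposition comes from the lower bound on the cell areas, and the second combines it with (\ref{FILL}).

\begin{proposition}\label{propCount}
Let $E$ be an $(N,K)$-system with $N$ large. Let $P,P'\in E$ with $u:=|x_P-x_{P'}|\geq1$, and put $p=s(P,P')$.

(a) For $h>0$, at most $4uh^2+K$ points $R\in E$ satisfy $|x_R-x_P|\geq2u$ and $|s(P,R)-p|\leq h$.

(b) If $L\geq100K^2u$ and $|x_P|,|y_P|,|p|,L\leq N^{1/3}$, then at least $L/(100Ku)$ points $R\in E$ satisfy
$$|x_R-x_P|\leq L\qquad\text{and}\qquad|y_R-y_P-p(x_R-x_P)|\leq L^{3/2}/u.$$
\end{proposition}

\paragraph{Proof:} Normalize so that $P=(0,0)$ and $P'=(\pm u,0)$.

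(a) By (A3), at most $K$ points have $y=0$. If $R=(x,y)$ is any other point to be counted, then $\ell_R$ crosses $\ell_P$ and $\ell_{P'}$ at $s=y/x$ and $s=y/(x\mp u)$. These numbers have the same sign and modulus at most $2h$. So $\ell_R$ joins the two legs of one of the two triangles bounded by $\ell_P$, $\ell_{P'}$ and a base on $s=\pm2h$. If $m$ lines do so for one triangle, they cut it into at least $m+1$ pieces, only one of which borders on the base. Each of the others contains a bounded cell. The triangle has area $2uh^2$, and therefore $m\leq2uh^2$.

(b) Put $j=L/(100Ku)\geq K$ and $h=\sqrt{j/u}$. The rectangle $|s|\leq h$, $|t|\leq Lh$ has area $400Kj^2$, and in the original coordinates it lies in $[-N,N]^2$. By (\ref{FILL}) it meets at least $19j$ lines, and the corresponding points satisfy $|y|\leq h(L+|x|)$. Those with $|x|\geq L$ have $|y/x|\leq2h$, so by (a) there are at most $17j$ of them. The others have $|x|\leq L$ and $|y|\leq2Lh\leq L^{3/2}/u$.\hfill$\Box$

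\subsection{Asymptotic Conventions}\label{subsecConv}

From here on we assume, aiming at a contradiction, that
\begin{equation}\label{ASSUME}
\text{there is a sequence of $(N,K)$-systems $E$ with $N\to\infty$ and $\log K/\log N\to0$.}
\end{equation}
All objects depend on the index of this sequence, except for exponents $\varepsilon,\eta$ and degrees of polynomials. We fix a non-principal ultrafilter on the indices, and every assertion is meant to hold on a set of indices belonging to it.

A number $a$ is \textit{moderate} if $|a|\leq N^\varepsilon$ for every $\varepsilon>0$, and \textit{negligible} if $|a|\leq N^{-\varepsilon}$ for some $\varepsilon>0$. In particular, $K$ and $\log N$ are moderate. We write $a\lesssim b$ or $a=\tO(b)$ if $a/b$ is moderate, $a\approx b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $a/b$ is negligible. The letter $M$, with or without decoration, denotes a moderate number at least $1$. Whenever a parameter is still to be chosen, the implied factors do not depend on it.

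Two simple facts will be used repeatedly. First, a bound that holds for every choice of an element from a finite set holds uniformly, since we may choose the worst element for each index. Second, each number is either negligible or $\gtrsim1$ in modulus. Applied to a median, this shows that a function on a finite set is negligible on at least half of the set or is $\gtrsim1$ in modulus on at least half of it. We call this the \textit{median argument}.

\section{Tangent Structure of the Dual Point Set}\label{secTangent}

We now describe the set $E$ near the origin. Subsection \ref{subsecTangents} shows that each line through two close points of $E$ is a tangent to the whole set. Subsection \ref{subsecRough} shows that $E$ has gaps and is not smooth.

\subsection{Existence of Tangents}\label{subsecTangents}

A \textit{flag} is a pair $(P,p)$ with $P\in E$ and $p=s(P,P')$ for some $P'\in E$ with $1\leq|x_P-x_{P'}|\lesssim1$. In a set of flags the points are assumed to be distinct. Suppose that a subset of $E\cap[-N,N]^2$ has its abscissae in an interval of length $L$. Then all but $L/M+1$ of its points have another one within horizontal distance $M$, and so can be equipped with flags. We refer to this as \textit{thinning}. Put $H=N^{1/40}$.

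\begin{proposition}\label{propFlags}
Let $\F$ be a set of flags whose coordinates and slopes have modulus at most $H^{10}$ and whose abscissae lie in an interval of length $L\in[1,H^{10}]$.

(a) $\F$ splits into $\lesssim1$ classes such that any $(P,p)$ and $(Q,q)$ in one class satisfy
$$|p-q|\lesssim\sqrt L\qquad\text{and}\qquad|y_Q-y_P-p(x_Q-x_P)|\lesssim L^{3/2}.$$

(b) Let $\sigma\gg\sqrt L$. If all points of $\F$ lie within vertical distance $w$ of a line of slope $s$, and all flags satisfy $|p-s|\geq\sigma$, then $|\F|\lesssim1+w/\sigma$.
\end{proposition}

\paragraph{Proof:} (a) Let the integer $M$ bound $100K^2|x_P-x_{P'}|$ for all flags. After enlarging $L$ by a moderate factor we may assume $L\geq20M^2$. Proposition \ref{propCount}(b) attaches to each flag a set of at least $L/M$ points within vertical distance $L^{3/2}$ of its line. By (A4), the union of these sets has at most $4L$ points.

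Take a maximal subfamily of flags whose sets have pairwise fewer than $L/(10M^2)$ points in common. It has fewer than $10M$ members, because $10M$ such sets would cover at least $10L-5L$ points. Assign each flag to a member with which it shares at least $L/(10M^2)$ points. Two of the shared points are $\gtrsim L$ apart, and at their abscissae the two lines differ by at most $2L^{3/2}$. This gives both estimates.

(b) Let $\sigma\geq N^\varepsilon\sqrt L$. Two flags in one class satisfy $|p-s||x_Q-x_P|\lesssim w+L^{3/2}$. Hence each class has its abscissae in an interval of length $L'\in[1,L]$ with $L'\lesssim1+w/\sigma+LN^{-\varepsilon}$. Repeat the argument within each class. After $\lceil1/\varepsilon\rceil$ rounds the abscissae lie in $\lesssim1$ intervals of length $\lesssim1+w/\sigma$, and (A4) applies.\hfill$\Box$

\begin{theorem}\label{thmTangent}
Let $E_0=E\cap[-H,H]^2$. For every flag $(P,p)$ formed by two points of $E_0$ and every $Q\in E_0\setminus\{P\}$,
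\begin{equation}\label{HOLDER}
|s(P,Q)-p|\lesssim|x_Q-x_P|^{1/2}.
\end{equation}
\end{theorem}

\paragraph{Proof:} Normalize so that the line of the flag is $y=0$ and $Q=(0,Y)$, and put $u=|x_P|$. If (\ref{HOLDER}) fails, then $|Y|\geq b^4u^{3/2}$ with $b=N^\eta$ for some $\eta>0$. Define $U$ by $|Y|=b^2U^{3/2}$ and put $L=bU$. Then $U\geq bu$ and $L\leq|Y|\leq6H^2$. All coordinates and slopes below are $\lesssim H^4$, also before normalizing, so Propositions \ref{propCount} and \ref{propFlags} apply.

By Proposition \ref{propCount}(b) there are $\gtrsim U$ points with $|x|\leq2U$ and $|y|\leq U^{3/2}$. After thinning and removing the points with $|x|\leq U/M$, we have $\gtrsim U$ flags $(R,p_R)$ with $|x_R|\approx U$. By Proposition \ref{propFlags}(b), only $\lesssim1+U/b\ll U$ of them have $|p_R|\geq b\sqrt U$, and we remove these as well.

The slopes $s_R=s(Q,R)$ have modulus $\approx b^2\sqrt U$, so each differs from every $p_{R'}$ by $\gtrsim b^2\sqrt U$. The points $R$ with $s_R$ in an interval $I$ lie within vertical distance $2U|I|$ of the line through $Q$ and one of them. Proposition \ref{propFlags}(b) therefore gives
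\begin{equation}\label{FAN}
\#\{R:s_R\in I\}\lesssim1+|I|\sqrt U/b^2.
\end{equation}

Next, apply Proposition \ref{propCount}(b) with length $L$ to each pair $Q,R$. For each $R$ we can select $\approx b$ points $T\neq Q$ with
$$1\leq|x_T|\leq L,\qquad|y_T-Y-s_Rx_T|\leq w,\qquad\text{where }w\approx b^{3/2}\sqrt U=b\sqrt L.$$
Call the selected pairs $(R,T)$ incidences. There are $\gtrsim bU$ of them. For an incidence we have $|s_R-s(Q,T)|\leq w/|x_T|$, so by (\ref{FAN}) a point $T$ takes part in $\lesssim1+U/(\sqrt b\,|x_T|)$ incidences. As $\sum_T1/|x_T|\lesssim1$ by (A4), any $m$ points $T$ take part in $\lesssim m+U$ incidences. Thinning the points $T$ thus destroys only $\lesssim L/M+U$ incidences. For large $M$, there remain $\gtrsim bU$ incidences in which $T$ carries a flag $(T,p_T)$.

We count these in another way. By Proposition \ref{propFlags}(b), each $R$ has $\lesssim1$ incidences with $|p_T-s_R|\geq b\sqrt L$, which makes $\lesssim U$ in all. By Proposition \ref{propFlags}(a), the slopes $p_T$ lie in $\lesssim1$ intervals of length $\lesssim\sqrt L$. For all other incidences, therefore, $s_R$ lies in one of $\lesssim1$ intervals of length $\lesssim b\sqrt L$. By (\ref{FAN}) this leaves $\lesssim1+U/\sqrt b\ll U$ points $R$, each with $\approx b$ incidences. The total is $\ll bU$, a contradiction.\hfill$\Box$

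\medskip
From now on all flags are formed by points of $E_0$. By (\ref{HOLDER}), any two of them satisfy
\begin{equation}\label{SLOPES}
|p-q|\lesssim1+|x_P-x_Q|^{1/2}.
\end{equation}

\subsection{Gaps and Roughness}\label{subsecRough}

\begin{proposition}\label{propGap}
For every $M$ there is an $M'$ such that each interval of length $M'$ contains an open interval of length $M$ free of abscissae of $E_0$.
\end{proposition}

\paragraph{Proof:} Consider a longest run of consecutive points of $E_0$ with horizontal steps at most $M$. Translate it so that it extends over $[0,L]$. If $L$ is moderate, $M'=L+3M$ will do, so suppose that $L\gg1$.

Let $F$ be the piecewise linear function through the points of the run. Its edges give flags, so $|F'(x)-F'(x')|\lesssim1+|x-x'|^{1/2}$ by (\ref{SLOPES}). Put $r=\sqrt L$ and
$$D(x)=\frac{F(x+r)-F(x)}r-F'(x),\qquad0\leq x\leq L-r.$$
This is the derivative of $r^{-1}\int_0^r(F(x+v)-F(x))\,dv$, whose values at the two endpoints differ by $\lesssim r\sqrt L=L$. So the mean of $D$ is moderate. Since $D$ is continuous apart from moderate jumps, there is an $x$ with $|D(x)|\lesssim1$.

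Let $(P,p)$ be the flag of the edge over $x$. The run has $\gtrsim\sqrt r\gg1$ points $R$ with $x+r-\sqrt r\leq x_R\leq x+r$. They satisfy
$$|y_R-y_P-p(x_R-x_P)|\lesssim r|D(x)|+\sqrt r\cdot\sqrt r\lesssim r,$$
that is, $|s(P,R)-p|\lesssim1$. But Proposition \ref{propCount}(a) allows only $\lesssim1$ such points.\hfill$\Box$

\medskip
We now change units for the rest of the paper. Put $k=H^{1/4}$ and measure $x,y,s,t$ in the units $k$, $k^{3/2}$, $k^{1/2}$, $k^{3/2}$. The area bounds in (A1) and (A2) become $k^{-2}$ and $Kk^{-2}$, the separation in (A4) becomes $1/k$, and (\ref{HOLDER}) is unchanged. A point is \textit{bounded} if its new coordinates are moderate. Bounded points of $E$ belong to $E_0$, and flags at bounded points have moderate slopes by (A5) and (\ref{SLOPES}). A set of $\gtrsim k$ bounded points, or of flags at such points, is called \textit{dense}. A dense set of flags exists by (A5), Proposition \ref{propCount}(b) and thinning.

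For a flag $(P,p)$ at a bounded point, and for any set of bounded points $Q\in E\setminus\{P\}$, Proposition \ref{propCount}(a) now reads
\begin{equation}\label{CONE}
\#\{Q:|s(P,Q)-p|\leq h\}\lesssim1+kh^2.
\end{equation}
We shall also use the following transversality property.
\begin{itemize}
\item[(T)] Let flags $(Q,q)$ at bounded points lie within vertical distance $w$ of a line of slope $s$, and let $|q-s|\geq\gamma\gtrsim1$ for all of them. Then their abscissae lie in $\lesssim1$ intervals of length $\lesssim w$. In particular, their number is $\lesssim1+kw$.
\end{itemize}
To see this, cut the range of the abscissae into $\lesssim1$ intervals so short that (\ref{HOLDER}) gives $|s(Q,Q')-q|\leq\gamma/2$ within each. Two of the flags in one interval then have $|x_Q-x_{Q'}|\leq4w/\gamma$.

The next proposition says that the exponent $1/2$ in (\ref{HOLDER}) is attained everywhere.

\begin{proposition}\label{propTurn}
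Let $(P,p)$ be a flag at a bounded point and let $\ell\in[k^{-1/2},1]$ be a power of two. Then there are $\gtrsim\ell k$ flags $(R,r)$ with $|R-P|\lesssim\ell$ and $|r-p|\gtrsim\sqrt\ell$, uniformly in $\ell$.
\end{proposition}

\paragraph{Proof:} Normalize so that $P=(0,0)$ and $p=0$, and use $L=\ell k\gg1$ in place of $k$ in the above change of units. It suffices to find $\gtrsim L$ flags at bounded points with slopes $\gtrsim1$ in modulus. By Proposition \ref{propCount}(a), at most $M(1+Lh^2)$ points of $E$ have $|x|\geq1$ and $|y/x|\leq h$.

Let $X\geq1$ be moderate and let $\theta\in(0,1]$ with $\theta\gtrsim1$. For $t\in[0,1]$ put
$$B_t=[-\theta/X,\theta/X]\times[t-\theta,t+\theta].$$
By (\ref{FILL}), $B_t$ meets at least $L\theta/\sqrt{KX}$ lines. The line of $(x,y)$ meets $B_t$ exactly when $|y-t|\leq\theta(1+|x|/X)$.

We first bound the contribution of the points with $|x|\geq X$ whose lines meet some $B_t$. Let $Z=2^iX\leq X/\theta$ with $i\geq0$. Those with $Z\leq|x|<2Z$ have $|y/x|\leq3/Z$. There are at most $10ML/Z^2$ of them, and each meets $B_t$ for a set of $t$ of measure at most $6\theta Z/X$. Those with $|x|\geq X/\theta$ have $|y/x|\leq3\theta/X$, and there are at most $10ML\theta^2/X^2$ of them. So the number of lines with $|x|\geq X$ meeting $B_t$ has integral at most $130ML\theta/X^2$ over $t\in[0,1]$. We fix $X$, independently of $\theta$, so large that this is at most $L\theta/(4\sqrt{KX})$.

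The other lines meeting some $B_t$ come from the set $S$ of points with $|x|<X$ and $|y|\leq3$. By thinning, we fix flags at all but $L/(32\sqrt{KX})$ points of $S$. Call such a flag flat if its slope has modulus at most $\gamma$. By (\ref{HOLDER}), the ordinates of the flat flags over an interval of length $\gamma^2$ vary by $\lesssim\gamma^3$. Take $\theta=\gamma^3$. The $2\theta$-neighbourhood of all flat ordinates then has measure $\lesssim\gamma$. For a small enough $\gamma\gtrsim1$, its complement in $[0,1]$ has measure at least $1/2$.

Now integrate the number of lines meeting $B_t$ over this complement. Flat flags contribute nothing, and any other point of $S$ contributes at most $4\theta$. So there are at least $L/(16\sqrt{KX})$ such other points. At least half of them carry flags, and these are not flat.\hfill$\Box$

\begin{proposition}\label{propCurve}
Let $g(x,y)$ be a polynomial with moderate complex coefficients, not all negligible. Then $g$ is not negligible throughout any dense subset of $E$.
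\end{proposition}

\paragraph{Proof:} Take a counterexample of least degree, which we may assume to be real. Some non-constant coefficient is not negligible. By minimality, the median argument and thinning, there is a dense set of flags on which $|\nabla g|\gtrsim1$ and $|g|\leq\ell^2$, where $\ell=N^{-\eta}\gg1/k$ for some $\eta>0$.

Some interval of length $\ell$ contains the abscissae of $m\approx\ell k$ of these flags. Fix one of their points, $P$. All the others satisfy $|R-P|\lesssim\ell$ by (\ref{HOLDER}), and hence $|\nabla g(P)\cdot(R-P)|\lesssim\ell^2$. Since $|x_R-x_P|\gtrsim\ell$ for some $R$, the derivative $\partial_yg(P)$ cannot be negligible. After normalizing, the $m$ points therefore satisfy $|x|\leq\ell$ and $|y|\lesssim\ell^2$.

The leftmost third and the rightmost third of the points are $\gtrsim\ell$ apart. Thus $\gtrsim m^2$ pairs of their lines meet inside a rectangle $|s|\lesssim\ell$, $|t|\lesssim\ell^2$. By (A3) they give $\gtrsim m^2$ distinct vertices. Each vertex is the leftmost point of one of the pieces into which the $m$ lines cut the rectangle. At most $2m$ pieces have a side on its boundary, and each of the others has area at least $k^{-2}$. It follows that $\ell^3\gtrsim m^2k^{-2}\approx\ell^2$, which is false.\hfill$\Box$

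\section{Nearly Concurrent Triples of Lines}\label{secTriples}

Throughout this section $\F$ and $\G$ are arbitrary dense sets of flags. We show in Subsection \ref{subsecThird} that most crossings of their lines have a third line close by. Subsection \ref{subsecPeriods} deduces that both families are locally periodic, and Subsection \ref{subsecRelation} turns this into a polynomial relation.

\subsection{The Third Line}\label{subsecThird}

For $(P,p)\in\F$ and $(R,r)\in\G$ with $P\neq R$, write $z=z(P,R)$ for the vertex $\ell_P\cap\ell_R$, and put
$$s=s(P,R),\qquad\sigma=p-s,\qquad\sigma'=r-s.$$
By (A4) and (\ref{CONE}) there is $\gamma\gtrsim1$ such that $|x_P-x_R|,|\sigma|,|\sigma'|\geq\gamma$ for $\gtrsim k^2$ pairs. We call these pairs \textit{good}. The function $\varphi_P(s',t')=t'+x_Ps'-y_P$ vanishes on $\ell_P$, and
\begin{equation}\label{PHI}
\varphi_P(s',t')=y_Q-y_P-(x_Q-x_P)s'\qquad\text{for }(s',t')\in\ell_Q.
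\end{equation}
For a good pair, $(\varphi_P,\varphi_R)$ are affine coordinates centred at $z$ with moderate distortion.

\begin{proposition}\label{propThird}
For every good pair there is $Q\in E$ such that $|x_Q-x_P|\gtrsim1$, $|x_Q-x_R|\gtrsim1$ and $\operatorname{dist}(z,\ell_Q)\lesssim1/k$.
\end{proposition}

\paragraph{Proof:} By (\ref{HOLDER}) we can choose $\theta\approx1$ such that $|s(P,Q)-p|\leq\gamma/2$ whenever $Q\in E_0$ and $0<|x_Q-x_P|\leq\theta$, and likewise for $R$. Suppose that $Q\in E$, $|x_Q-x_P|\leq\theta$, and $\ell_Q$ contains a point $z'$ with $|z'-z|\lesssim1/k$. Then $Q$ is bounded, and (\ref{PHI}) gives $|\varphi_P(z')|\geq\gamma|x_Q-x_P|/3$. Hence $|x_Q-x_P|\lesssim1/k$, and by (\ref{HOLDER})
\begin{equation}\label{LINEAR}
\varphi_P(z')=\sigma(x_Q-x_P)+\tO(k^{-3/2}).
\end{equation}

Given $M$, Proposition \ref{propGap} provides an interval of length $3M/k$, within $\lesssim1/k$ of $x_P$, that contains no abscissa of $E_0$. Let $I$ be its middle third, and define $I'$ near $x_R$ in the same way. The parallelogram
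$$\{\varphi_P\in\sigma(I-x_P),\ \varphi_R\in\sigma'(I'-x_R)\}$$
lies within $\lesssim1/k$ of $z$. By (\ref{LINEAR}) and its analogue for $R$, it meets no line $\ell_Q$ with $x_Q$ within $\theta$ of $x_P$ or $x_R$. Its area is at least $(\gamma M/k)^2/|x_P-x_R|$, which exceeds $Kk^{-2}$ for large $M$. By (A2) it must meet some other line.\hfill$\Box$

\medskip
Fix such a point $Q=Q(P,R)$ for each good pair. We shall discard good pairs several times, always keeping $\gtrsim k^2$ of them and continuing to call these good. By the median argument we may assume that we are in one of two cases.
\begin{itemize}
\item \textit{Case I:} all $x_Q$ are moderate.
\item \textit{Case II:} $|x_Q|\gg1$ for all good pairs.
\end{itemize}
In Case I the points $Q$ are bounded, and
\begin{equation}\label{COLLINEAR}
Q=P+\lambda(R-P)+\tO(1/k),\qquad\lambda:=\frac{x_Q-x_P}{x_R-x_P},\qquad|\lambda|\approx|1-\lambda|\approx1.
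\end{equation}
In particular, $s(P,Q)=s+\tO(1/k)$ and $R$ lies within $\lesssim1/k$ of the line $PQ$. By (T), each pair $(P,Q)$ arises from $\lesssim1$ good pairs. Thinning the points $Q$ therefore costs only $\lesssim k^2/M$ good pairs, and we may assume that each $Q$ carries a fixed flag $(Q,q)$. By (\ref{CONE}), only $\lesssim k(1+kh^2)$ good pairs have $|s(P,Q)-q|\leq h$. Choosing $h\gtrsim1$ small, we may assume in Case I that
\begin{equation}\label{QTRANS}
|q-s|\gtrsim1\qquad\text{for all good pairs.}
\end{equation}

\subsection{Local Periods}\label{subsecPeriods}

For a finite set $\mathcal A\subset\R$ put $S_{\mathcal A}(\tau)=\sum_{a\in\mathcal A}e^{2\pi i\tau a}$. If the gaps of $\mathcal A$ are $\gtrsim1$, then
\begin{equation}\label{LTWO}
\int_m^{m+1}|S_{\mathcal A}(\tau)|^2\,d\tau\lesssim|\mathcal A|\qquad\text{uniformly in }m.
\end{equation}
This follows on majorizing the indicator of $[m,m+1]$ by a translate of a fixed integrable function with compactly supported Fourier transform.

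\begin{proposition}\label{propFourier}
Let $W\geq1$, and let $\mathcal A,\mathcal B,\mathcal C\subset\R$ have $\lesssim W$ elements and gaps $\gtrsim1$. Suppose that $|a+b-c|\lesssim1$ for $\gtrsim W^2$ triples in $\mathcal A\times\mathcal B\times\mathcal C$, and that some interval $J\subset[0,1]$ of length $\gtrsim1$ contains no value $a+b-c$. Then there is $\tau$ with $|\tau|\approx1$, $|S_{\mathcal A}(\tau)|\gtrsim W$ and $|S_{\mathcal B}(\tau)|\gtrsim W$.
\end{proposition}

\paragraph{Proof:} Rescale and translate a fixed smooth bump to obtain $\psi_1,\psi_2\geq0$ of integral one and width $\approx1$, such that $\psi_1\gtrsim1$ at the $\gtrsim W^2$ given values and $\psi_2$ is supported in $J$. Then $\psi=\psi_1-\psi_2$ satisfies $|\widehat\psi(\tau)|\lesssim\min\{|\tau|,\tau^{-2}\}$, and
$$W^2\lesssim\sum_{a,b,c}\psi(a+b-c)\leq\int|\widehat\psi|\,|S_{\mathcal A}S_{\mathcal B}S_{\mathcal C}|\,d\tau.$$
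Bound one exponential sum pointwise, and the other two by the Cauchy--Schwarz inequality and (\ref{LTWO}). Each of the four sets
$$\{|\tau|<1/M\},\qquad\{|\tau|>M\},\qquad\{|S_{\mathcal A}|<W/M\},\qquad\{|S_{\mathcal B}|<W/M\}$$
then contributes $\lesssim W^2/M$ to the integral. For large $M$ they cannot cover $\R$.\hfill$\Box$

\begin{proposition}\label{propPeriod}
There are $W=N^\eta$ with $\eta>0$, and real functions $\xi$ on $\F$ and $\xi'$ on $\G$ of modulus $\approx1$, with the following property. Put
$$v_P=\frac{(1,p)}{\xi(P)},\qquad v'_R=\frac{(1,r)}{\xi'(R)},\qquad A=\det(R-P,v_P),\qquad A'=\det(R-P,v'_R).$$
Then $\gtrsim k^2$ good pairs satisfy
\begin{equation}\label{MATCH}
\beta A=\beta'A'+\tO(1/W),
\end{equation}
where $(\beta,\beta')=(1-\lambda,\lambda)$ in Case I and $(\beta,\beta')=(1,-1)$ in Case II.
\end{proposition}

\paragraph{Proof:} Choose $\eta$ so that $W^5\leq k$ and, in Case II, $W^2\leq|x_Q|$ for all good pairs. Divide the $x$-axis into windows of length $W/k$. Only $\lesssim k/W$ windows are occupied, each by $\lesssim W$ flags. So $\gtrsim(k/W)^2$ pairs of windows $(I,I')$ contain $\gtrsim W^2$ good pairs. Consider one of them.

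By (\ref{HOLDER}), the points in one window differ by $\lesssim W/k$ and their slopes by $\lesssim1/W$. In Case I, it follows from (\ref{COLLINEAR}), (\ref{QTRANS}) and (T) that the abscissae of the third points $Q$ lie in $\lesssim1$ intervals of length $\lesssim W/k$. We keep only the good pairs belonging to the most frequent interval.

Fix a remaining pair $(P_0,R_0)$, with vertex $z_0$, third point $Q_0$ and values $\sigma_0,\sigma_0',\beta_0,\beta_0'$. Put $\varphi=\beta_0\varphi_{P_0}+\beta'_0\varphi_{R_0}$. Up to an additive constant, $\varphi(s',t')$ equals $t'+x_{Q_0}s'$ in Case I and $(x_{P_0}-x_{R_0})s'$ in Case II. In both cases $|\nabla\varphi|\approx1$. Moreover, for each remaining third point $Q$ there is a number $c_Q$ such that
$$k\varphi=c_Q+\tO(1/W)$$
on the part of $\ell_Q$ within distance $\lesssim W/k$ of $z_0$.

Now let $P$ and $R$ be any points of $\F$ over $I$ and of $\G$ over $I'$, whether or not they form a good pair. Their vertex $z$ lies within $\lesssim W/k$ of $z_0$. Since $k(W/k)^{3/2}\leq1/W$, relations (\ref{PHI}) and (\ref{HOLDER}) give
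$$k\varphi(z)=a_P+b_R+\tO(1/W),\qquad a_P=k\beta_0\sigma_0(x_P-x_{P_0}),\quad b_R=k\beta'_0\sigma'_0(x_R-x_{R_0}).$$
The lines $\ell_P,\ell_R,\ell_Q$ cross at angles $\gtrsim1$. If they are concurrent, then $|a_P+b_R-c_Q|\lesssim1/W$. If not, they bound a triangle of area at least $k^{-2}$. Its heights are then $\gtrsim1/k$, and so $|a_P+b_R-c_Q|\gtrsim1$. Hence some interval in $[0,1]$ of length $\gtrsim1$ contains none of the values $a_P+b_R-c_Q$. On the other hand, $|a_P+b_R-c_Q|\lesssim1$ for every remaining good pair and its third point.

We may thus apply Proposition \ref{propFourier} to $\{a_P\}$, $\{b_R\}$ and a maximal $1$-separated subset of $\{c_Q\}$. The last set has $\lesssim W$ elements because $|c_Q|\lesssim W$. We obtain $\tau$ such that, with one $M$ for all pairs of windows, $\tau\beta_0\sigma_0$ belongs to
$$\Xi(I)=\Big\{\omega:\ \frac1M\leq|\omega|\leq M,\ \Big|\sum_{P\in\F,\ x_P\in I}e^{2\pi i\omega kx_P}\Big|\geq\frac WM\Big\},$$
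and $\tau\beta'_0\sigma'_0$ belongs to the corresponding set $\Xi'(I')$ for $\G$.

The modulus of this sum has Lipschitz constant $\lesssim W^2$ in $\omega$. So by (\ref{LTWO}), a maximal $1/W$-separated subset of $\Xi(I)$ has $\lesssim1$ elements. Choose one of them uniformly at random, or the value $1$ if there is none, as the value of $\xi$ on the whole window $I$. Do this independently for all windows, and independently for $\xi'$. For each of our pairs of windows, with probability $\gtrsim1$ the chosen values are within $1/W$ of $\tau\beta_0\sigma_0$ and $\tau\beta'_0\sigma'_0$. Fix a choice for which this happens $\gtrsim(k/W)^2$ times. In each such instance
$$\frac{\beta_0\sigma_0}{\xi(P_0)}=\frac1\tau+\tO(1/W)=\frac{\beta_0'\sigma_0'}{\xi'(R_0)}+\tO(1/W).$$
Passing to another remaining pair in $(I,I')$ changes $\beta,\beta',\sigma,\sigma'$ by $\tO(1/W)$. Since $A=(x_R-x_P)\sigma/\xi(P)$ and $A'=(x_R-x_P)\sigma'/\xi'(R)$, we arrive at (\ref{MATCH}).\hfill$\Box$

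\begin{remark}
In Case I, relation (\ref{MATCH}) recovers the third point from the other two through $\lambda=A/(A+A')$. On the cubic $y=x^3$, with $\xi=\xi'=1$, this gives $x_Q=-x_P-x_R$, the third intersection of the chord $PR$ with the curve.
\end{remark}

\subsection{A Polynomial Relation}\label{subsecRelation}

We next eliminate the third point. A \textit{jet} is a triple of vectors in the plane. For jets $j=(P,v,\alpha)$ and $j'=(R,v',\alpha')$ put $\Delta=R-P$ and
$$A=\det(\Delta,v),\quad A'=\det(\Delta,v'),\quad B=\det(\Delta,\alpha),\quad B'=\det(\Delta,\alpha'),\quad D=\det(v,v').$$
Define
$$\Psi(j,j')=\begin{cases}2D(A+A')+AB'+A'B&\text{in Case I,}\\ A+A'&\text{in Case II.}\end{cases}$$

\begin{proposition}\label{propRelation}
There are non-empty finite families $\X$ of jets $(P,v_P,\alpha)$ with $P\in\F$, and $\Y$ of jets $(R,v'_R,\alpha')$ with $R\in\G$, all with moderate entries, such that $\Psi$ is negligible for $\gtrsim|\X||\Y|$ pairs in $\X\times\Y$. Each $P$ occurs in $\lesssim|\X|/k$ members of $\X$, and each $R$ in $\lesssim|\Y|/k$ members of $\Y$.
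\end{proposition}

\paragraph{Proof:} In Case II this is Proposition \ref{propPeriod} with $\alpha=\alpha'=0$. Assume Case I, and keep only the good pairs satisfying (\ref{MATCH}). Put $h=W^{-1/2}$ and divide the $x$-axis into blocks of length $h$. Using (T) as in the preceding proof, we may assume that the third points belonging to any one pair of blocks are within $\lesssim h$ of each other.

There are $\lesssim1/h$ occupied blocks, each with $\lesssim hk$ flags. Two applications of the Cauchy--Schwarz inequality give $\gtrsim h^2k^4$ quadruples $(P,P_1,R,R_1)$ in which $P,P_1$ share a block, $R,R_1$ share a block, and all four mixed pairs are good. By (A4) we may also require $|x_P-x_{P_1}|\approx|x_R-x_{R_1}|\approx h$.

There are only $\lesssim hk^2$ possible couples $(P,P_1)$ or $(R,R_1)$. Let $\X$ and $\Y$ consist of those that occur in at least $hk^2/M$ quadruples. For large $M$, at least half of the quadruples lie in $\X\times\Y$. Thus $|\X|\approx|\Y|\approx hk^2$, while each point occurs in $\lesssim hk$ couples.

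To $(P,P_1)\in\X$ we attach the jet $(P,v_P,\alpha)$, where $\alpha=(v_{P_1}-v_P)/d$ and $d=\xi(P)(x_{P_1}-x_P)$. Then $|d|\approx h$, and by (\ref{HOLDER})
\begin{equation}\label{STEP}
P_1=P+dv_P+\tO(h^{3/2}),\qquad v_{P_1}=v_P+d\alpha.
\end{equation}
We define $d'$ and $\alpha'$ for $(R,R_1)\in\Y$ in the same way.

To see that $\alpha$ is moderate, note that $(P,P_1)$ occurs in quadruples with $\gtrsim k$ different points $R$. For each of them, replacing $P$ by $P_1$ changes $\lambda$ and $A'$ by $\lesssim h$. By (\ref{MATCH}) it also changes $A$ by $\lesssim h$, which means that $|\det(R-P,\alpha)|\lesssim1$. By (T), two of these points $R$ have slopes $s(P,R)$ differing by $\gtrsim1$. Hence $\alpha$ is moderate, and the same holds for $\alpha'$.

Now take a quadruple in $\X\times\Y$. Write $v=v_P$, $v'=v'_R$ and $S=A+A'$. We have $|A|\approx|A'|\approx1$, and $A=\lambda S+\tO(h^2)$ by (\ref{MATCH}). So $|S|\approx1$, and (\ref{COLLINEAR}) becomes
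$$Q(P,R)=P+\frac AS\,\Delta+\tO(h^2).$$
The same formula holds for $(P_1,R)$ and $(P,R_1)$. When $(P,v)$ moves in the direction $(v,\alpha)$, the derivatives of $A$ and $A'$ are $B$ and $-D$. When $(R,v')$ moves in the direction $(v',\alpha')$, they are $-D$ and $B'$. Taylor's formula and (\ref{STEP}) give
\begin{align*}
\frac{Q(P_1,R)-Q(P,R)}{d}&=\frac{SA'v+(A'B+AD)\Delta}{S^2}+\tO(\sqrt h),\\
\frac{Q(P,R_1)-Q(P,R)}{d'}&=\frac{SAv'-(A'D+AB')\Delta}{S^2}+\tO(\sqrt h).
\end{align*}
The two main terms have determinant $AA'\Psi/S^3$. On the other hand, the three third points are within $\lesssim h$ of each other. By (\ref{HOLDER}) at the flag $(Q(P,R),q)$, both left-hand sides are moderate multiples of $(1,q)$ up to $\tO(\sqrt h)$. Their determinant is therefore $\tO(\sqrt h)$, and so is $\Psi$.\hfill$\Box$

\section{Growth of the Area Ratio}\label{secRatio}

In this final section we solve the relation $\Psi=0$ and derive the main result. The moderate complex numbers form a valuation ring in the ultrapower of $\mathbb C$, and the negligible ones form its maximal ideal. This is a variant of Robinson's asymptotic numbers \cite{LR}. As the ultrapower is algebraically closed, so is the residue field $\K$, and $\K$ has characteristic zero. Bounded points and the jets above have residues in $\K^2$ and $\K^6$. By Proposition \ref{propCurve}, no non-zero polynomial over $\K$ vanishes on a dense subset of $E$.

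\begin{proposition}\label{propAlgebra}
Let $X,Y\subset\K^6$ be irreducible closed varieties of jets $(P,v,\alpha)$, $v=(v_1,v_2)$. Suppose that both project dominantly to the $P$-plane, that $v_1$ vanishes identically on neither, and that $\Psi=0$ on $X\times Y$. Then there are $f,g\in\K[x,y]$, $g\neq0$, such that $g(P)v_2=f(P)v_1$ on $X$ and on $Y$.
\end{proposition}

\paragraph{Proof:} In characteristic zero, a dominant morphism of varieties is smooth on a dense open set \cite[Lemma III.10.5]{Har}. So there is a dense open $Y^\circ\subset Y$ on which $v_1\neq0$ and the projection has surjective differential.

Let $j\in X$ and $j'\in Y^\circ$ lie over the same point, so that $\Delta=0$. Differentiate the identity $\Psi(j,\cdot)=0$ at $j'$ along a tangent vector of $Y$ that projects to $e\in\K^2$. This gives $2D\det(e,v+v')=0$ in Case I and $\det(e,v+v')=0$ in Case II. Since $e$ is arbitrary, $D=0$ or $v'=-v$. Either way $v$ and $v'$ are parallel.

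Consequently, over a general point of the plane, $v_2/v_1$ takes one and the same value on $X\cap\{v_1\neq0\}$ and on $Y^\circ$. The closure of the image of $Y^\circ$ under $(P,v_2/v_1)$ is thus an irreducible variety whose projection to the plane is dominant and generically injective. In characteristic zero this projection is birational, so the common value is a rational function $f/g$ of $P$.\hfill$\Box$

\begin{theorem}\label{thmRational}
For any dense sets of flags $\F$ and $\G$ there are $f,g\in\K[x,y]$, $g\neq0$, such that $g(P)p=f(P)$ holds in $\K$ for all flags $(P,p)$ in a dense subset of $\F$ and in a dense subset of $\G$.
\end{theorem}

\paragraph{Proof:} Take $\X$ and $\Y$ from Proposition \ref{propRelation}. Call $\Gamma\subset\X\times\Y$ rich if $|\Gamma|\gtrsim|\X||\Y|$ and $\Psi$ is negligible on $\Gamma$. Choose irreducible closed $X,Y\subset\K^6$, with $\dim X+\dim Y$ minimal, such that $X\times Y$ contains all residues of some rich set $\Gamma$.

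No rich subset of $\Gamma$ has all its first residues in a proper closed subset of $X$. Otherwise, lift defining polynomials for the finitely many components of that closed subset. Assign each jet to the component whose polynomials have the smallest maximal modulus at it. This smallest value is negligible, and one of the resulting classes is rich, contrary to minimality. The same holds for $Y$.

We claim that $\Psi=0$ on $X\times Y$. If not, the closed set $X_0=\{j\in X:\Psi(j,\cdot)=0\text{ on }Y\}$ is proper. Take a polynomial that vanishes on $X_0$ but not on $X$. By the median argument and the preceding paragraph, a lift of it has modulus $\gtrsim1$ on all first components of some rich $\Gamma'\subset\Gamma$.

Regard $\Gamma'$ as a bipartite graph. Then $\sum_{j'\in\Y}\deg(j')^2\geq|\Gamma'|^2/|\Y|\gtrsim|\X|^2|\Y|$. So for some $j_0\in\X$, the edges at the neighbours of $j_0$ form a rich set. Its second residues lie in $Y\cap\{\Psi(j_0,\cdot)=0\}$. This is a proper closed subset of $Y$, because the residue of $j_0$ is not in $X_0$. The contradiction proves the claim.

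By the last sentence of Proposition \ref{propRelation}, the pairs in $\Gamma$ involve dense subsets of $\F$ and of $\G$. So $X$ and $Y$ project dominantly, by Proposition \ref{propCurve}. On our jets $v_1$ equals $1/\xi$ or $1/\xi'$, which is not zero in $\K$, and $v_2/v_1$ is the slope of the flag. It remains to apply Proposition \ref{propAlgebra}.\hfill$\Box$

\medskip
We can now state the main result of the paper.

\begin{theorem}\label{thmMain}
There are absolute constants $c>0$ and $n_0$ with the following property. If $n\geq n_0$ distinct great circles are given, at most $n^c$ of which pass through any point, then the largest cell of their tessellation has at least $n^c$ times the area of the smallest.
\end{theorem}

Some restriction on concurrency is needed, since $n$ equally spaced circles through a common point give congruent cells. In the proof it matters that Theorem \ref{thmRational} provides the \textit{same} rational function for two arbitrary dense sets. Proposition \ref{propTurn} alone would not prevent $E$ from being a union of pieces, each with a rational tangent field of its own.

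\paragraph{Proof of Theorem \ref{thmMain}:} If the theorem is false, then for every $i$ there are $n\geq i$ circles whose area ratio and whose largest number through a point are both at most $n^{1/i}$. By Proposition \ref{propModel}, assumption (\ref{ASSUME}) then holds, and all the results above are available.

Apply Theorem \ref{thmRational} to any dense set of flags. We get $f$, $g$ and a dense set $\F_1$ on which $g(P)p=f(P)$ in $\K$. Lift $f$ and $g$ to polynomials with moderate coefficients. By Proposition \ref{propCurve} there is $(P_0,p_0)\in\F_1$ with $|g(P_0)|\gtrsim1$. For a suitable $M$, on the disc of radius $1/M$ about $P_0$ we have $|g|\geq1/M$, and $f/g$ is $M$-Lipschitz there.

By Proposition \ref{propTurn} there is an $M_1$ such that, for every admissible $\ell$, at least $\ell k/M_1$ flags $(R,r)$ satisfy
$$|R-P_0|\leq M_1\ell\qquad\text{and}\qquad|r-p_0|\geq\sqrt\ell/M_1.$$
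Choose $\ell\gtrsim1$ so small that $MM_1\ell\leq\sqrt\ell/(2M_1)$. These flags then form a dense set $\F_2$ inside the disc, on which $|r-f(R)/g(R)|\gtrsim1$. In other words, $g(R)r\neq f(R)$ in $\K$ throughout $\F_2$.

Finally, apply Theorem \ref{thmRational} to $\F_1$ and $\F_2$, and call the resulting polynomials $f_1$ and $g_1\neq0$. The polynomial $fg_1-f_1g$ vanishes on a dense subset of $\F_1$, so it is zero by Proposition \ref{propCurve}. On a dense subset of $\F_2$ we therefore have
$$g_1(R)\big(g(R)r-f(R)\big)=g(R)f_1(R)-g_1(R)f(R)=0.$$
Hence $g_1$ vanishes on this subset, which contradicts Proposition \ref{propCurve}.\hfill$\Box$

\begin{corollary}
There are absolute constants $c,C>0$ such that $n^c\leq\varrho(n)\leq n^C$ for all large $n$. In particular, Fejes T\'oth's conjecture $\varrho(n)\to\infty$ is true.
\end{corollary}

\paragraph{Proof:} The lower bound is contained in Theorem \ref{thmMain}. For the upper bound, take the circles with normals $(1,i,i^2)$, $1\leq i\leq n$, which form a simple tessellation. Its vertices are spanned by integer vectors of length at most $3n^4$. Each cell contains a triangle spanned by three linearly independent vertices. The area of a spherical triangle is at least half the absolute determinant of its vertices, so every cell has area at least $\frac12(3n^4)^{-3}$.\hfill$\Box$

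\begin{remark}
By Theorem \ref{thmMain}, every simple tessellation with $n$ large has a cell of area at most $n^{-2-c/2}$ or a cell of area at least $n^{-2+c/2}$. A further conjecture, recorded in \cite[Sec.~11.2]{BMP} and \cite{Bh}, says that the smallest cell always has area $o(n^{-2})$. We do not prove it, as the upper bound (A2) is essential to our argument.
\end{remark}

\begin{thebibliography}{20}\small

\bibitem{BB}
M. Bays, E. Breuillard, Projective geometries arising from Elekes--Szab\'o problems, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021) 627--681.

\bibitem{Bh}
K. Bhowmick, Small cells in great-circle arrangements, arXiv:2611.15244 (2026).

\bibitem{BMP}
P. Brass, W. Moser, J. Pach, Research Problems in Discrete Geometry, Springer (2005).

\bibitem{Chr}
M. Christ, On trilinear oscillatory integral inequalities and related topics, arXiv:2007.12753 (2020).

\bibitem{CPZ}
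A. Cohen, C. Pohoata, D. Zakharov, Lower bounds for incidences, Invent. Math. \textbf{240} (2025).

\bibitem{FT}
L. Fejes T\'oth, On spherical tilings generated by great circles, Geom. Dedicata \textbf{23} (1987) 67--71.

\bibitem{GS}
H. Graf, R. Sauer, \"Uber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden, Sitzungsber. Bayer. Akad. Wiss. (1924) 119--156.

\bibitem{Har}
R. Hartshorne, Algebraic Geometry, Springer (1977).

\bibitem{Ism}
D. Ismailescu, Slicing the pie, Discrete Comput. Geom. \textbf{30} (2003) 263--276.

\bibitem{LR}
A.H. Lightstone, A. Robinson, Nonarchimedean Fields and Asymptotic Expansions, North-Holland (1975).

\bibitem{Roth}
K.F. Roth, On a problem of Heilbronn, J. London Math. Soc. \textbf{26} (1951) 198--204.

\end{thebibliography}
\end{document}
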